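\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\DeclareMathOperator{\Stab}{Stab}

\title{The minimum number of zero-sum subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In 1989, Bialostocki conjectured that every sequence of $n$ elements of $\Z_m$ has at least $\binom{\floor{n/2}}{m}+\binom{\ceil{n/2}}{m}$ zero-sum subsequences of length $m$. We prove this conjecture for all $m$ and $n$, with any abelian group of order $m$ in place of $\Z_m$. We also determine the sequences for which equality holds.
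\end{abstract}

\section{Introduction}\label{sec:intro}

Once a structure is known to exist, it is natural to ask how many copies of it there must be. In zero-sum theory, the basic existence result is the theorem of Erd\H{o}s, Ginzburg and Ziv~\cite{egz}: among any $2m-1$ elements of an abelian group of order $m$, some $m$ add up to zero. This paper concerns the corresponding counting problem.

Define
\[
F_m(n):=\binom{\floor{n/2}}{m}+\binom{\ceil{n/2}}{m}.
\]
Bialostocki conjectured in 1989 that every sequence of $n$ elements of $\Z_m$ has at least $F_m(n)$ zero-sum subsequences of length $m$ (see \cite{bialostocki,caro}). The case $n=2m-1$ is the Erd\H{o}s--Ginzburg--Ziv theorem. Kisin~\cite{kisin} proved the conjecture when $m=p^a$ or $m=p^aq$, with $p$ and $q$ prime. F\"uredi and Kleitman~\cite{fk} proved it when $m$ is a prime or a product of two primes, and also for every $m$ when $n$ is sufficiently large in terms of $m$. At the other end of the range, Grynkiewicz~\cite{grynkiewicz} dealt with $n\le 6\frac13 m$. To the best of our knowledge, the general case has remained open.

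Our main result settles the conjecture, in every finite abelian group. Call a sequence of $n$ elements of a group $G$ \emph{balanced} if it consists of $\floor{n/2}$ copies of $g$ and $\ceil{n/2}$ copies of $h$, where $g-h$ generates $G$.

\begin{theorem}\label{thm:main}
Let $G$ be an abelian group of order $m\ge2$. Every sequence $S$ of $n$ elements of $G$ has at least $F_m(n)$ zero-sum subsequences of length $m$. If $n\ge 2m-1$, then equality holds if and only if $G$ is cyclic and $S$ is balanced.
\end{theorem}

To see that balanced sequences attain the bound, notice that $j$ copies of $g$ and $m-j$ copies of $h$ have sum $j(g-h)$. This is zero only for $j\in\{0,m\}$, so the zero-sum subsequences of length $m$ are exactly the constant ones.

The inequality in Theorem~\ref{thm:main} extends to longer subsequences, with a factor of two gained for each additional term.

\begin{theorem}\label{thm:long}
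Let $G$ be an abelian group of order $m\ge2$, and let $\ell\ge m$ be a multiple of the exponent of $G$. Every sequence of $n$ elements of $G$ has at least $2^{\ell-m}F_\ell(n)$ zero-sum subsequences of length $\ell$.
\end{theorem}

We can also count subsequences with any prescribed sum, provided that the sequence is not concentrated in a coset. This is a counting counterpart of theorems of Mann~\cite{mann} and Olson~\cite{olson77}.

\begin{theorem}\label{thm:target}
Let $G$ be an abelian group of order $m\ge2$, let $k\ge\ell\ge m-1$, and let $S$ be a sequence of at least $2k$ elements of $G$. Suppose that, for every proper subgroup $H$, each coset of $H$ misses at least $\floor{(k-\ell+m)/|H|}-1$ terms of $S$. Then every element of $G$ is the sum of at least $2^{\ell-m+1}\binom{k}{\ell}$ subsequences of length $\ell$.
\end{theorem}

Our starting point is the work of Letzter and Morrison~\cite{lm} on zero-sum cycles in complete digraphs. They collect disjoint `gadgets', each offering a choice between two paths, and keep track of the stabiliser of the set of weights that these choices produce. A new gadget enlarges this set unless its value lies in the stabiliser, so when no progress is possible, the unused part of the digraph is confined to a subgroup. We apply the same principle, a gadget now being a pair of terms of the sequence. The use of pairs goes back to~\cite{egz}, and the powers of two in our bounds are of the kind found by Olson~\cite{olson69} for zero-sum subsequences of unrestricted length.

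One family of gadgets is enough for an existence result, but for an exact count we need many. We therefore branch: each gadget is either used or discarded, and the next gadget is chosen separately in the two branches. When the stabiliser is trivial, the two branches reproduce Pascal's recurrence. When it has order $d$, we allow the second branch to lose $d$ steps of this recurrence rather than one. The first branch then gains a factor of $2^{d-1}\ge d$, which pays for the loss.

The difficulty is to prevent the unused terms from becoming trapped in the wrong coset of some subgroup. In Section~\ref{sec:closed} we identify the subgroups that matter, and formulate a condition that rules this out. In Section~\ref{sec:gadgets} we find a gadget that preserves the condition in both branches. The count is carried out in Section~\ref{sec:count}, where the three theorems are proved. We finish with two questions in Section~\ref{sec:conc}.

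\subsection{Notation and conventions}

Throughout, $G$ is an abelian group of order $m\ge2$. The order of the terms in a sequence is irrelevant, but terms in different positions are regarded as different, even if they are equal in $G$. Thus a subsequence is a set of positions. The empty subsequence has sum $0$.

Let $P$ be a sequence in $G$. We write $|P|$ for its length, $o_P(Q)$ for the number of its terms lying outside a set $Q\subseteq G$, and $N_x(P,T)$ for the number of its subsequences of length $x$ whose sum lies in $T\subseteq G$.

The \emph{stabiliser} of $T\subseteq G$ is the subgroup $\Stab(T):=\{g\in G: g+T=T\}$. For a coset $Q=q+H$ and an integer $x\ge0$, write $x\cdot Q:=xq+H$. Notice that a sum of $x$ elements of $Q$ lies in $x\cdot Q$.

\section{Closed subgroups}\label{sec:closed}

Let $T\subseteq G$ be non-empty. We think of $T$ as the set of acceptable sums. Say that a subgroup $H$ is \emph{$T$-closed} if $\Stab(T+H)=H$. For such a subgroup, and an integer $u\ge0$, define the \emph{threshold}
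\[
\tau_{T,u}(H):=\frac{m-|T+H|}{|H|}+\left\lfloor\frac{u}{|H|}\right\rfloor .
\]
The first summand is the number of cosets of $H$ that are disjoint from $T$. We write $\tau(H)$ when $T$ and $u$ are clear from the context. The facts that we need about these notions are collected in the following observation.

\begin{observation}\label{obs:closed}
Let $T\subseteq G$ be non-empty and let $u\ge0$.
\begin{enumerate}[label=\rm(\roman*)]
\item\label{it:bottom} $\Stab(T)$ is $T$-closed, and is contained in every $T$-closed subgroup.
\item\label{it:meet} The intersection of two $T$-closed subgroups is $T$-closed.
\item\label{it:positive} If $H$ is a proper $T$-closed subgroup, then $\tau(H)\ge1$.
\item\label{it:double} If $K\subsetneq H$ are $T$-closed subgroups, then $\tau(K)\ge2\tau(H)+1$.
\item\label{it:grow} Let $a,b\in G$ and $T':=(T-a)\cup(T-b)$. Every $T'$-closed subgroup is $T$-closed. For every $T$-closed subgroup $H$ we have $|T'+H|\ge|T+H|$, and if $a-b\notin H$ then $|T'+H|\ge|T+H|+|H|$.
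\end{enumerate}
\end{observation}

\begin{proof}
We use repeatedly that an element which stabilises a set also stabilises any union of its translates, and that $H\subseteq\Stab(T+H)$ for every subgroup $H$.

For \ref{it:bottom}, we have $T+\Stab(T)=T$, and $\Stab(T)\subseteq\Stab(T+H)$ for every $H$.

For \ref{it:meet}, let $H$ and $H'$ be $T$-closed. An element stabilising $T+(H\cap H')$ stabilises both $T+H$ and $T+H'$, so it lies in $H\cap H'$.

For \ref{it:positive}, the stabiliser of $T+H$ is not $G$, so $T+H\ne G$.

For \ref{it:double}, the sets $T+K\subseteq T+H$ have different stabilisers, so the inclusion is strict. Each coset of $H$ outside $T+H$ splits into at least two cosets of $K$ outside $T+K$, and there is a further coset of $K$ in $(T+H)\setminus(T+K)$. Moreover, $\floor{u/|K|}\ge2\floor{u/|H|}$.

Finally, for \ref{it:grow}, notice that $T'+H=(T+H-a)\cup(T+H-b)$. It follows that $\Stab(T+H)\subseteq\Stab(T'+H)$, which gives the first assertion, and that $|T'+H|\ge|T+H|$. If $a-b\notin H=\Stab(T+H)$, then $T+H-a$ and $T+H-b$ are different unions of the same number of cosets of $H$, so their union has at least one more coset.
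\end{proof}

Suppose that we wish to choose $x$ terms of a sequence $P$ with sum in $T$. It does no harm if most terms lie in a coset $Q$ of $H$, as long as choosing all $x$ terms from $Q$ gives an acceptable sum modulo $H$. For the other cosets, we require that enough terms lie outside them.

\begin{definition}[Admissible quadruples]
Let $P$ be a sequence in $G$, let $T\subseteq G$ be non-empty, and let $x,u\ge0$ be integers. A coset $Q$ of a proper $T$-closed subgroup $H$ is \emph{safe} if $x\cdot Q\subseteq T+H$. Its \emph{surplus} is
\[
s(Q):=o_P(Q)-\tau_{T,u}(H).
\]
The quadruple $(P,T,x,u)$ is \emph{admissible} if the following properties hold.
\begin{enumerate}[label=\rm(A\arabic*)]
\item\label{A1} $x\ge m-|T|$;
\item\label{A2} $|P|\ge2(x+u)$;
\item\label{A3} every coset of a proper $T$-closed subgroup is safe or has non-negative surplus.
\end{enumerate}
\end{definition}

Observe that if $Q\subseteq Q'$ are cosets of proper $T$-closed subgroups and $Q$ is safe, then $Q'$ is safe too.

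\section{Gadgets}\label{sec:gadgets}

In this section, $(P,T,x,u)$ is an admissible quadruple with $T\ne G$. Write $B:=\Stab(T)$, which is a proper subgroup. We call the cosets of $B$ \emph{low}, and the cosets of all other proper $T$-closed subgroups \emph{high}. By Observation~\ref{obs:closed}~\ref{it:bottom}, every high coset is a union of low cosets.

\begin{definition}[Gadgets]
A \emph{gadget} is a pair of terms $a,b$ of $P$ with $a-b\notin B$. It is \emph{good} if it has the following properties.
\begin{enumerate}[label=\rm(G\arabic*)]
\item\label{G1} Every low coset $Q$ with $s(Q)\le0$ contains $a$ or $b$.
\item\label{G2} Every high coset $Q$ with $s(Q)\le1$ contains $a$ or $b$.
\item\label{G3} Every high coset $Q$ with $s(Q)=0$ that is not safe contains both $a$ and $b$.
\end{enumerate}
\end{definition}

The next lemma is the heart of the proof. The point is that thresholds more than double on passing to a smaller subgroup, which forces the cosets of small surplus to overlap.

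\begin{lemma}\label{lem:good}
If the terms of $P$ do not all lie in one coset of $B$, then there is a good gadget.
\end{lemma}

\begin{proof}
Write $o:=o_P$ and $t:=\tau(B)$. By Observation~\ref{obs:closed}~\ref{it:positive}, \ref{A1} and \ref{A2},
\begin{equation}\label{eq:t}
1\le t\le m-|T|+u\le x+u\le|P|/2 .
\end{equation}
If $H\ne B$ is a proper $T$-closed subgroup, then Observation~\ref{obs:closed}~\ref{it:positive} and \ref{it:double} give
\begin{equation}\label{eq:high}
1\le\tau(H)\le(t-1)/2,\qquad\text{and in particular}\qquad t\ge3 .
\end{equation}

\begin{claim}\label{cl:meet}
Let $Q$ and $Q'$ be intersecting cosets of proper $T$-closed subgroups, neither of which contains the other. Then $Q\cap Q'$ is a coset of a proper $T$-closed subgroup, and $s(Q\cap Q')\le s(Q)+s(Q')-1$.
\end{claim}

\begin{proof}
Let $H$ and $H'$ be the corresponding subgroups. Then $Q\cap Q'$ is a coset of $K:=H\cap H'$, which is $T$-closed and is strictly contained in both $H$ and $H'$. By Observation~\ref{obs:closed}~\ref{it:double},
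\[
\tau(K)\ge2\max\{\tau(H),\tau(H')\}+1\ge\tau(H)+\tau(H')+1 .
\]
The claim follows, since $o(Q\cap Q')\le o(Q)+o(Q')$.
\end{proof}

Say that a low or high coset is \emph{crowded} if its surplus is at most $1$. By Claim~\ref{cl:meet}, a non-empty intersection of two crowded cosets is crowded.

\begin{claim}\label{cl:a}
There is a term $a$ of $P$ such that, with $R:=a+B$, the following hold.
\begin{enumerate}[label=\rm(\roman*)]
\item\label{it:a1} Every high coset $Q$ with $s(Q)\le0$ contains $a$.
\item\label{it:a2} Every coset to which \ref{G1} or \ref{G2} applies either contains $a$, or contains all the terms of $P$ outside $R$.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose first that no low coset is crowded. If no coset at all is crowded, then any term will do. Otherwise, by \eqref{eq:t} and \eqref{eq:high}, any two crowded cosets $Q,Q'$, equal or not, satisfy $o(Q)+o(Q')\le t+1<|P|$, so they share a term of $P$. Hence the crowded cosets are closed under intersection. The smallest of them is contained in all the others, and we take $a$ to be a term lying in it.

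Now suppose that some low coset is crowded. Let $R$ be a low coset containing as many terms as possible, and let $a$ be one of these terms. Then $o(R)\le t+1$. Consider a coset $Q$ to which \ref{G1} or \ref{G2} applies, with $a\notin Q$. It is disjoint from $R$, so
\begin{equation}\label{eq:disjoint}
o(Q)+o(R)\ge|P|\ge2t,
\end{equation}
and the first inequality is an equality only if every term lies in $Q\cup R$.

If $Q$ is low, then $o(R)\le o(Q)\le t$, so equality holds in \eqref{eq:disjoint}. If $Q$ is high, then \eqref{eq:high} gives
\[
o(Q)+o(R)\le\frac{t-1}{2}+s(Q)+t+1\le2t-1+s(Q).
\]
As $s(Q)\le1$, we get $s(Q)=1$, and again equality holds in \eqref{eq:disjoint}. This proves both assertions.
\end{proof}

Fix $a$ and $R$ as in Claim~\ref{cl:a}. Any term $b\notin R$ forms a gadget with $a$, and this gadget satisfies \ref{G1} and \ref{G2} by part \ref{it:a2} of the claim. At least one such term exists, by assumption. It remains to arrange \ref{G3}.

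Let $\mathcal{Q}$ be the family of cosets to which \ref{G3} applies. We may assume that it is non-empty. By part \ref{it:a1} of the claim, all its members contain $R$. They also form a chain. Indeed, if two of them were incomparable, then their intersection would have negative surplus, by Claim~\ref{cl:meet}. It would then be safe by \ref{A3}, and so would the two cosets containing it, a contradiction.

Let $Q^*$ be the smallest member of $\mathcal{Q}$. Since $R\subseteq Q^*$, the coset $R$ is not safe, and so $o(R)\ge t$ by \ref{A3}. On the other hand, $o(Q^*)\le(t-1)/2$ by \eqref{eq:high}. Thus some term $b$ lies in $Q^*\setminus R$, and the gadget $a,b$ is good.
\end{proof}

We now show that a good gadget can be either used or discarded without destroying admissibility.

\begin{lemma}\label{lem:branch}
Let $a,b$ be a good gadget, let $P'$ be obtained from $P$ by removing these two terms, and set $T':=(T-a)\cup(T-b)$. Then the following hold.
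\begin{enumerate}[label=\rm(\roman*)]
\item\label{it:use} $|T'|\ge|T|+|B|$, and $(P',T',x-1,u)$ is admissible.
\item\label{it:discard} If $u\ge|B|$, then $(P',T,x,u-|B|)$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
For a coset $Q$, let $e(Q)\in\{0,1,2\}$ be the number of terms of the gadget outside $Q$, so that $o_{P'}(Q)=o_P(Q)-e(Q)$. Unless we say otherwise, safety and surplus refer to $(P,T,x,u)$.

For \ref{it:use}, the bound on $|T'|$ is Observation~\ref{obs:closed}~\ref{it:grow} with $H=B$. It implies \ref{A1}, and in particular $x-1\ge0$. Property \ref{A2} is immediate. To check \ref{A3}, let $Q$ be a coset of a proper $T'$-closed subgroup $H$. By Observation~\ref{obs:closed}~\ref{it:grow}, $H$ is $T$-closed and
\begin{equation}\label{eq:drop}
\tau_{T',u}(H)\le
\begin{cases}
\tau_{T,u}(H) & \text{always,}\\
\tau_{T,u}(H)-1 & \text{if } a-b\notin H.
\end{cases}
\end{equation}
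There are three cases.
\begin{itemize}
\item Suppose that $e(Q)\le1$ and $Q$ is safe. Let $c\in\{a,b\}$ lie in $Q$. Then
\[
(x-1)\cdot Q=x\cdot Q-c\subseteq T+H-c\subseteq T'+H,
\]
so $Q$ is safe for the new quadruple.
\item Suppose that $e(Q)\le1$ and $Q$ is not safe, so $s(Q)\ge0$. If $e(Q)=1$, then $a-b\notin H$. Thus by \eqref{eq:drop} the threshold drops by at least $e(Q)$, and the new surplus is non-negative.
\item Suppose that $e(Q)=2$. By \ref{G1} and \ref{G2}, either $s(Q)\ge2$, or $H=B$ and $s(Q)=1$. In the latter case $a-b\notin H$. Either way, \eqref{eq:drop} shows that the new surplus is non-negative.
\end{itemize}

For \ref{it:discard}, properties \ref{A1} and \ref{A2} are immediate, and safe cosets remain safe. Let $Q$ be a coset that is not safe, so $s(Q)\ge0$. If $Q$ is low, then its threshold drops by exactly one, and $e(Q)\le s(Q)+1$ by \ref{G1}. If $Q$ is high, then its threshold does not increase, and $e(Q)\le s(Q)$ by \ref{G2} and \ref{G3}. In both cases the new surplus is non-negative.
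\end{proof}

\section{Counting subsequences}\label{sec:count}

All three theorems rest on the following lemma.

\begin{lemma}\label{lem:count}
If $(P,T,x,u)$ is admissible, then
\[
N_x(P,T)\ge2^{\,x-m+|T|}\binom{x+u}{x}.
\]
\end{lemma}

We postpone its proof to the end of the section, and first deduce the theorems. Notice that when $T$ is a single element, every subgroup $H$ is $T$-closed, and
\begin{equation}\label{eq:single}
\tau_{T,u}(H)=\left\lfloor\frac{m+u}{|H|}\right\rfloor-1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:target}]
For each $g\in G$, the quadruple $(S,\{g\},\ell,k-\ell)$ is admissible, by \eqref{eq:single}. Now apply Lemma~\ref{lem:count}.
\end{proof}

For the other two theorems, we find a single term that lies in many zero-sum subsequences.

\begin{lemma}\label{lem:term}
Let $\ell\ge m$ be a multiple of the exponent of $G$. Let $S$ be a sequence of $n\ge2\ell-1$ elements of $G$, and write $k:=\floor{(n-1)/2}$. Then some term of $S$ lies in at least $2^{\ell-m}\binom{k}{\ell-1}$ zero-sum subsequences of length $\ell$.
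\end{lemma}

\begin{proof}
Call a coset $Q$ of a subgroup $H$ \emph{heavy} if $|H|\,(o_S(Q)+1)\le k+1$. As $m\le\ell\le k+1$, the group $G$ itself is heavy. A heavy coset misses at most $k<n/2$ terms, so it contains a term, and any two heavy cosets intersect.

Let $Q$ and $Q'$ be incomparable heavy cosets of subgroups $H$ and $H'$. Then $Q\cap Q'$ is a coset of $K:=H\cap H'$, where $|K|\le\frac12\min\{|H|,|H'|\}$. Hence
\[
|K|\,\big(o_S(Q\cap Q')+1\big)\le\tfrac12|H|\,\big(o_S(Q)+1\big)+\tfrac12|H'|\,\big(o_S(Q')+1\big)\le k+1,
\]
so $Q\cap Q'$ is heavy. It follows that some term $z$ of $S$ lies in every heavy coset.

Let $P$ be obtained from $S$ by removing $z$, and set $u:=k-\ell+1$. We claim that $(P,\{-z\},\ell-1,u)$ is admissible. Properties \ref{A1} and \ref{A2} hold because $\ell\ge m$ and $n-1\ge2k$. Let $Q$ be a coset of a proper subgroup $H$. If $z\in Q$, then $(\ell-1)\cdot Q=-z+H$, since $\ell z=0$, and so $Q$ is safe. If $z\notin Q$, then $Q$ is not heavy, which means that $o_S(Q)\ge\floor{(k+1)/|H|}$. Using $m+u\le k+1$ and \eqref{eq:single}, we get
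\[
o_P(Q)=o_S(Q)-1\ge\left\lfloor\frac{m+u}{|H|}\right\rfloor-1=\tau(H).
\]
This proves \ref{A3}. By Lemma~\ref{lem:count}, we have $N_{\ell-1}(P,\{-z\})\ge2^{\ell-m}\binom{k}{\ell-1}$, and adding $z$ to each of these subsequences completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
We use induction on $n$. For $n\le2\ell-2$ we have $F_\ell(n)=0$. For larger $n$, remove the term given by Lemma~\ref{lem:term} and apply the induction hypothesis. This suffices, because
\begin{equation}\label{eq:increment}
F_\ell(n)-F_\ell(n-1)=\binom{\floor{(n-1)/2}}{\ell-1}. \qedhere
\end{equation}
\end{proof}

To characterise the case of equality, we need the known description of the extremal sequences for the Erd\H{o}s--Ginzburg--Ziv theorem. This is the only external result that we use.

\begin{theorem}[Yuster and Peterson~\cite{yp}]\label{thm:yp}
If a sequence of $2m-2$ elements of an abelian group $G$ of order $m\ge2$ has no zero-sum subsequence of length $m$, then $G$ is cyclic and the sequence is balanced.
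\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality is Theorem~\ref{thm:long} with $\ell=m$, and we saw in Section~\ref{sec:intro} that balanced sequences attain it. We show, by induction on $n\ge2m-2$, that no other sequence does. The base case is Theorem~\ref{thm:yp}.

Let $n\ge2m-1$, and suppose that $S$ has exactly $F_m(n)$ zero-sum subsequences of length $m$. Let $k$ and $z$ be as in Lemma~\ref{lem:term}, with $\ell=m$, and let $P$ be obtained from $S$ by removing $z$. By \eqref{eq:increment}, exactly $\binom{k}{m-1}$ of these subsequences contain $z$, and exactly $F_m(n-1)$ do not. So $G$ is cyclic and $P$ is balanced, by induction.

Translating all terms by the same element does not change sums of $m$ terms. We may therefore assume that $G=\Z_m$, and that $P$ consists of $\alpha$ zeros and $\beta$ ones, where $|\alpha-\beta|\le1$ and $\min\{\alpha,\beta\}=k\ge m-1$. Regard $z$ as an integer in $[0,m-1]$.

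If $2\le z\le m-1$, then $z$ forms a zero-sum subsequence with any $z-1$ zeros and any $m-z$ ones. The number of these is at least
\[
\binom{k}{z-1}\binom{k}{m-z}\ge\binom{m-1}{z-1}\binom{k}{m-1}>\binom{k}{m-1},
\]
a contradiction. If $z=0$, then $z$ lies in $\binom{\alpha}{m-1}$ zero-sum subsequences of length $m$. This forces $\alpha=k$, and so $S$ is balanced. In the same way, $z=1$ forces $\beta=k$, and again $S$ is balanced.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
We use induction on $|P|$. Write $B:=\Stab(T)$, $d:=|B|$ and $\sigma:=x-m+|T|$. Notice that $\sigma\le x$.

Suppose first that $T=G$, or that $T\ne G$ and all the terms of $P$ lie in one coset $R$ of $B$. This includes the case where $P$ is empty, as then $x=0$ and $T=G$ by \ref{A1} and \ref{A2}. In the second alternative, $o_P(R)=0<\tau(B)$, so $R$ is safe by \ref{A3}; that is, $x\cdot R\subseteq T+B=T$. Thus, in both alternatives, every subsequence of length $x$ has its sum in $T$. Take $x+u$ disjoint pairs of terms, using \ref{A2}. Choosing $x$ of the pairs, and one term from each, gives
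\[
N_x(P,T)\ge2^x\binom{x+u}{x}\ge2^\sigma\binom{x+u}{x}.
\]

Otherwise, Lemma~\ref{lem:good} provides a good gadget $a,b$. Define $P'$ and $T'$ as in Lemma~\ref{lem:branch}. A subsequence of $P'$ of length $x-1$ with sum in $T'$ can be extended, by one of $a$ and $b$, to a subsequence of $P$ with sum in $T$. Different subsequences have different extensions, and no extension is contained in $P'$. Hence
\begin{equation}\label{eq:branch}
N_x(P,T)\ge N_{x-1}(P',T')+N_x(P',T).
\end{equation}
By Lemma~\ref{lem:branch}~\ref{it:use}, the induction hypothesis and the inequality $2^{d-1}\ge d$,
\begin{equation}\label{eq:used}
N_{x-1}(P',T')\ge2^{\sigma+d-1}\binom{x+u-1}{x-1}\ge2^\sigma d\binom{x+u-1}{x-1}.
\end{equation}
If $u\ge d$, then Lemma~\ref{lem:branch}~\ref{it:discard} and the induction hypothesis give
\begin{equation}\label{eq:discarded}
N_x(P',T)\ge2^\sigma\binom{x+u-d}{x}.
\end{equation}
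Interpreting the last binomial coefficient as $0$ when $u<d$, we see that \eqref{eq:discarded} holds in all cases.

Finally, an $x$-element subset of $\{1,\ldots,x+u\}$ either contains one of the elements $1,\ldots,d$ or avoids them all, so
\[
\binom{x+u}{x}\le d\binom{x+u-1}{x-1}+\binom{x+u-d}{x}.
\]
Together with \eqref{eq:branch}, \eqref{eq:used} and \eqref{eq:discarded}, this gives $N_x(P,T)\ge2^\sigma\binom{x+u}{x}$.
\end{proof}

\section{A few concluding remarks}\label{sec:conc}

Theorem~\ref{thm:main} determines the minimum number of zero-sum subsequences of length $m$ in a cyclic group of order $m$. For other abelian groups, it shows that the minimum is strictly larger than $F_m(n)$ when $n\ge2m-1$. We expect it to be much larger. The proof of Lemma~\ref{lem:count} has room to spare whenever a gadget adds more than one coset of the stabiliser to $T$, and whenever the stabiliser has order at least $3$.

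\begin{question}
Is there a constant $c>1$ such that, for every non-cyclic abelian group $G$ of order $m$, every sequence of $n$ elements of $G$ has at least $c^mF_m(n)$ zero-sum subsequences of length $m$?
\end{question}

Olson~\cite{olson76} extended the Erd\H{o}s--Ginzburg--Ziv theorem to all finite groups, where the chosen terms may be multiplied in any order. Our argument does not carry over directly, because translating $T$ replaces its closed subgroups by their conjugates.

\begin{question}
Let $G$ be a non-abelian group of order $m$. Does every sequence of $n$ elements of $G$ have at least $F_m(n)$ subsequences of length $m$ whose product, in some order, is the identity?
\end{question}

\end{document}
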